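\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\vep}{\varepsilon}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Landau's phonon law as an upper bound to the free energy\\ of the Bose gas}
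\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the free energy density $f(\rho,T)$ of an interacting Bose gas in the thermodynamic limit, at temperatures that may be arbitrarily small compared with every other scale. For the dilute gas in two dimensions we prove that $f$ lies below the exact ground state energy density $e(\rho)$ by at least Bogoliubov's thermal integral, up to a relative error that is small uniformly down to $T=0$. In every dimension $d$ and at every density we prove that $e-f$ is at least of order $T^{d+1}$, the order predicted by Landau. At high density we obtain the predicted constant. The trial states are random deformations of the exact ground state, and their entropy is bounded through the minimum output entropy of Gaussian channels. Matching lower bounds on $f$ are not proved.
\end{abstract}

\section{Introduction}
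At low temperature an interacting Bose gas is expected to behave like a gas of free phonons. According to this picture, due to Landau \cite{Landau}, the free energy density at fixed density $\rho$ in dimension $d$ satisfies
\begin{equation}\label{eq:Landau}
f(\rho,T)=e(\rho)-\kappa_d\,\frac{T^{d+1}}{c^{d}}+o(T^{d+1})\quad\text{as }T\to0,\qquad
\kappa_d=\frac{\Gamma(\frac{d+1}{2})\zeta(d+1)}{\pi^{(d+1)/2}}.
\end{equation}
Here $e(\rho)$ is the ground state energy density and $c=\sqrt{2\rho e''(\rho)}$ is the speed of sound. Bogoliubov's theory \cite{Bog} makes the prediction explicit when the interaction is weak. For a dilute gas in two dimensions with scattering length $\fa$ it gives $f(\rho,T)\approx e(\rho)+f_{\rm Bog}(\rho,T)$, where
\begin{equation}\label{eq:Bog}
f_{\rm Bog}(\rho,T)=T\int_{\R^2}\log\Big(1-e^{-\frac1T\sqrt{p^4+8\pi\rho\delta p^2}}\Big)\frac{\dd p}{(2\pi)^2},\qquad
\delta=\frac{2}{|\log(\rho\fa^2)|+\log|\log(\rho\fa^2)|}.
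\end{equation}

The leading term $2\pi\rho^2\delta$ of $e(\rho)$ was established by Lieb and Yngvason \cite{LY}, and the next one by Fournais et al.\ \cite{FGJMO}. For the leading interaction correction at positive temperature see \cite{DMS,MS}. The work closest to ours is that of Haberberger and Junge \cite{HJ}. They bound $f$ from above by the second order expansion of $e(\rho)$ plus $f_{\rm Bog}$, for $T$ up to a small multiple of $T_c=4\pi\rho/|\log\delta|$, with an error of order
\begin{equation}\label{eq:HJ}
\rho^2\delta\big(\delta|\log\delta|+T/T_c\big)^2 .
\end{equation}
In three dimensions the analogue of \eqref{eq:Bog} is known to Lee--Huang--Yang precision \cite{HHNST,HHST,FGJMOT}. Corrections to the phonon dispersion have been studied perturbatively in \cite{DP}. Condensation at fixed density has recently been announced for three-dimensional hard spheres \cite{OAI}.

None of these results reaches the regime of \eqref{eq:Landau}. The free energy bounds start from an approximate ground state, so their errors do not vanish as $T\to0$. For instance, \eqref{eq:HJ} exceeds $|f_{\rm Bog}|$ once $T\ll\rho\delta(\delta|\log\delta|^2)^{1/3}$. To see the phonon term at fixed density, one has to compare $f(\rho,T)$ with the exact $e(\rho)$, although $e(\rho)$ cannot be computed.

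We make this comparison in one direction. To our knowledge, it gives the first bound of order $T^{d+1}$ on $e-f$ for a continuum Bose gas of fixed density in dimension $d\geq2$. The proof uses neither condensation nor a Bogoliubov transformation.

\subsection{Setting and Main Results}
Let $\Lambda$ be the $d$-dimensional torus of side $L$. On $L^2_s(\Lambda^N)$ we consider
\[
H=\sum_{i=1}^N-\Delta_i+\sum_{i<j}^N v(x_i-x_j).
\]
Throughout, $v\in C^2(\R^d)$ is nonnegative, radial, supported in $\{|x|\leq R_0\}$, and $v(0)>0$. We write $\hat v(p)=\int v(x)e^{-ipx}\dd x$. Let $E$ be the lowest eigenvalue of $H$, and let
\begin{equation}\label{eq:F}
F=\inf\{\Tr(H\Gamma)-TS(\Gamma)\mid\Gamma\geq0,\ \Tr\Gamma=1\},
\end{equation}
where $S$ is the von Neumann entropy. Then $e(\rho)$ and $f(\rho,T)$ are the limits of $E/L^d$ and $F/L^d$ as $L\to\infty$ with $N=\rho L^d$. These limits exist, are convex in $\rho$, and are the same for Dirichlet boundary conditions \cite{Ruelle,Robinson}.

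\begin{theorem}\label{thm:dilute}
Let $d=2$. For every $\vep>0$ there is $\vep_0>0$, depending only on $\vep$ and $v$, such that for $0<\rho\fa^2\leq\vep_0$ and all $0<T\leq\vep_0\rho$,
\[
f(\rho,T)\leq e(\rho)+(1-\vep)f_{\rm Bog}(\rho,T).
\]
\end{theorem}

The second theorem needs no diluteness.

\begin{theorem}\label{thm:general}
Let $d\geq1$.
\begin{enumerate}[label=(\alph*)]
\item There is $c_0>0$, depending only on $v$ and $d$, such that for every $\rho>0$
\[
\liminf_{T\to0}\frac{e(\rho)-f(\rho,T)}{T^{d+1}}\geq c_0\Big(\frac{\rho}{e(\rho)}\Big)^{d/2}.
\]
\item Assume that $\hat v>0$ everywhere. For every $\vep>0$ there is $\vep_0>0$ such that for $\rho\geq1/\vep_0$ and all $0<T\leq\vep_0\sqrt\rho$,
\[
f(\rho,T)\leq e(\rho)-(1-\vep)\,\kappa_d\,\frac{T^{d+1}}{(2\rho\hat v(0))^{d/2}}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=\bf\arabic*.]
\item Theorem~\ref{thm:dilute} implies that at every sufficiently small fixed density
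\[
\liminf_{T\to0}\frac{e(\rho)-f(\rho,T)}{T^3}\geq(1-\vep)\frac{\zeta(3)}{2\pi c^2},\qquad c^2=8\pi\rho\delta .
\]
Up to the factor $1-\vep$, this is the constant in \eqref{eq:Landau} with Bogoliubov's speed of sound. The same is true of Theorem~\ref{thm:general}(b), where $\kappa_3=\pi^2/90$.
\item The Gibbs state has entropy at least $(E-F)/T$. By Theorem~\ref{thm:general}(a), the entropy density therefore cannot vanish faster than $T^d$, whatever the phase of the system.
\item Theorem~\ref{thm:dilute} covers every fixed multiple of $T_c$ when $\rho\fa^2$ is small. It does not supersede \cite{HJ}, which allows more general potentials and gives a finer, explicit error for $\rho\delta\ll T\ll T_c$.
\item We prove only one half of \eqref{eq:Landau}, and we identify the constant only in the dilute and high density limits. The other half requires showing that the phonons exhaust the low energy excitations. It remains open.
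\end{enumerate}
\end{remark}

\subsection{Trial state and proof idea}
A sound wave is made of two conjugate operations: imprinting a phase and displacing the particles. We apply both to the exact ground state $\Psi$, with random amplitudes. Their energy cost can be estimated without knowing $E$. This is the mechanism behind Feynman's trial states \cite{Feynman} and the sum rule bounds on Goldstone modes \cite{Puff,Momoi}.

The main difficulty is to bound the entropy of the resulting mixture, since we know nothing about the long range correlations of $\Psi$. At long wavelengths the two operations approximately satisfy the Weyl relations. For exact Weyl operators, a theorem of Giovannetti, Holevo and Garc\'ia-Patr\'on \cite{GHG} says that Gaussian amplitudes produce at least the Bose--Einstein entropy from \emph{any} initial state. We show that this bound is stable enough to survive the thermodynamic limit.

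We argue along sequences of parameters $(\rho,T)$ in one of three regimes. Each comes with a velocity $c$.
\begin{enumerate}
\item[(D)] $d=2$, $\rho\fa^2\to0$, $T/\rho\to0$, and $c^2=8\pi\rho\delta$.
\item[(F)] $\rho$ is fixed and is not an interior point of an interval on which $e$ is affine. Moreover $T\to0$ and $c^2=8C_0e(\rho)/\rho$, with $C_0$ from Lemma~\ref{lem:onebody}.
\item[(H)] $\hat v>0$, $\rho\to\infty$, $T/\sqrt\rho\to0$, and $c^2=2\rho\hat v(0)$.
\end{enumerate}
We define the thermal wavelength $\ell$, a parameter $\alpha\in[0,1]$ and the typical strain $\sigma$ by
\[
T^2=c^2\ell^{-2}+\ell^{-4},\qquad \alpha=\frac{c^2}{T^2\ell^2},\qquad \rho\sigma^2\ell^{d+2}T=2 .
\]
Passing to a subsequence, we assume $\alpha\to\alpha_0$. In (F) and (H) we have $\ell\to\infty$ and $\alpha_0=1$. For each member of the sequence we take $L$ so large that $L/\ell\to\infty$, that $e_L:=E/L^d=(1+o(1))e(\rho)$, and that
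\[
|F/L^d-f(\rho,T)|+|e_L-e(\rho)|=o(T\ell^{-d}).
\]
Limits and $o(\cdot)$ refer to the sequence, and constants $C$ are uniform along it. In all regimes
\begin{equation}\label{eq:scales}
\rho\ell^d\to\infty,\qquad\sigma\to0,\qquad e_L\leq C\rho c^2,\qquad \rho\sigma^2\ell^d(c^2+\ell^{-2})=2T .
\end{equation}
Here we used $T\ell^2\geq1$. In (D) we also used the upper bound $e(\rho)\leq(1+o(1))2\pi\rho^2\delta$ of \cite{LY}. The function
\[
I(\alpha)=\int_{\R^d}\log\Big(1-e^{-\sqrt{\alpha p^2+(1-\alpha)p^4}}\Big)\frac{\dd p}{(2\pi)^d}
\]
is continuous and negative on $[0,1]$, and $I(1)=-\kappa_d$. In (D) we have $f_{\rm Bog}=T\ell^{-2}I(\alpha)$.

\begin{lemma}\label{lem:modes}
For every $\vep'>0$ there are $R>0$, real functions $\varphi_1,\dots,\varphi_M\in C_c^\infty((0,R)^d)$ and numbers $\omega_k>0$ such that
\[
\int\nabla\varphi_k\cdot\nabla\varphi_l=\delta_{kl},\qquad
\int\alpha_0\Delta\varphi_k\Delta\varphi_l+(1-\alpha_0)\nabla\Delta\varphi_k\cdot\nabla\Delta\varphi_l=\omega_k^2\delta_{kl},
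\]
and $R^{-d}\sum_k\log(1-e^{-\omega_k})\leq I(\alpha_0)+\vep'$.
\end{lemma}

Fix such modes. Let $\cB$ be a family of $\lfloor L/(R\ell)\rfloor^d$ disjoint cubes $B=x_B+(0,R\ell)^d$ in $\Lambda$, called blocks. Put
\[
\theta_{B,k}(x)=\frac{\omega_k^{1/2}}{\rho\sigma\ell^d}\,\varphi_k\Big(\frac{x-x_B}{\ell}\Big),\qquad
u_{B,k}(x)=\frac{\sigma\ell}{\omega_k^{1/2}}\,(\nabla\varphi_k)\Big(\frac{x-x_B}{\ell}\Big).
\]
Given amplitudes $\xi_B=(y_B,z_B)\in\R^{2M}$ in a fixed bounded set, let $\theta=\sum y_{B,k}\theta_{B,k}$ and $u=\sum z_{B,k}u_{B,k}$. We call such fields $u$ \emph{admissible}. They are gradients, so $\int|\nabla u|^2=\int(\dv u)^2$, and they obey $\|\nabla^ju\|_\infty\leq C_j\sigma\ell^{1-j}$. By scaling,
\begin{equation}\label{eq:normalization}
\begin{gathered}
\rho\int u_{B,k}\cdot\nabla\theta_{B,l}=\delta_{kl},\qquad
\rho\int|\nabla\theta|^2=\frac T2\sum_{B,k}\omega_ky_{B,k}^2,\\
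\frac\rho4\int\big(c^2(\dv u)^2+|\nabla\dv u|^2\big)=\frac T2\sum_{B,k}\omega_kz_{B,k}^2+o(T)|\cB| .
\end{gathered}
\end{equation}

A diffeomorphism $\Phi$ of $\Lambda^N$ with Jacobian matrix $\partial\Phi$ defines a unitary
\[
D_\Phi\psi=\big(\psi\,|\det\partial\Phi|^{-1/2}\big)\circ\Phi^{-1}.
\]
For a vector field $w$ on $\Lambda$, the map $\phi_w$ sends each $x_i$ to $x_i+w(x_i)$, and we write $D_w=D_{\phi_w}$. We displace the particles by
\[
\Phi_u=\phi_u\circ\Theta_u .
\]
In (F) and (H), $\Theta_u$ is the identity. In (D) it is a volume preserving map, constructed in Section~\ref{sec:corrector}, which removes the shear from the relative motion of close pairs. It plays a role similar to the backflow of \cite{FC}, and it is needed to obtain the correct value of $c$.

We have no bound on the variance of the density modes $q_{B,k}(X)=\sum_i\theta_{B,k}(x_i)$ in $\Psi$. We therefore measure them first, with a coarse resolution $\mu$. For $m\in(\R^M)^\cB$ let
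\[
G_m=\prod_{B\in\cB}(2\pi\mu^2)^{-M/4}e^{-|q_B-m_B|^2/(4\mu^2)},\qquad \Psi_m=\frac{G_m\Psi}{\|G_m\Psi\|}.
\]
Since $\int G_m^2\dd m=1$, the measure $\|G_m\Psi\|^2\dd m$ is a probability measure. We denote its expectation by $\bE$. Finally, let $\sfp$ be a finitely supported probability measure on $\R^{2M}$ that is symmetric under $\xi\mapsto-\xi$. The trial state is
\begin{equation}\label{eq:trial}
\Gamma_m=\int|\Psi_{m,\xi}\rangle\langle\Psi_{m,\xi}|\prod_{B\in\cB}\sfp(\mathrm d\xi_B),\qquad
\Psi_{m,\xi}=e^{i\sum_j\theta(x_j)}D_{\Phi_u}\Psi_m .
\end{equation}
Set $K=H-E$ and $g(\nu)=(\nu+1)\log(\nu+1)-\nu\log\nu$. The following two lemmata hold in all three regimes.

\begin{lemma}\label{lem:energy}
For fixed $\mu$ and $\sfp$,
\[
\limsup\frac{\bE\Tr(K\Gamma_m)}{T|\cB|}\leq\sum_{k=1}^M\frac{\omega_k}{2}\Big(\int(y_k^2+z_k^2)\dd\sfp+\frac1{\mu^2}\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:entropy}
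Given $\mu,\vep,\nu_1,\dots,\nu_M>0$, one can choose $\sfp$ such that $\int(y_k^2+z_k^2)\dd\sfp\leq2\nu_k+\vep$ for all $k$, and
\[
\liminf\frac{\bE\,S(\Gamma_m)}{|\cB|}\geq\sum_{k=1}^Mg(\nu_k)-\vep .
\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:dilute} and \ref{thm:general}]
Take $\nu_k=(e^{\omega_k}-1)^{-1}$, so that $\omega_k\nu_k-g(\nu_k)=\log(1-e^{-\omega_k})$. We insert $\Gamma_m$ in \eqref{eq:F}, average over $m$, and apply Lemmas~\ref{lem:energy} and \ref{lem:entropy}. We then let $\vep\to0$ and $\mu\to\infty$, and finally $\vep'\to0$ in Lemma~\ref{lem:modes}. Since $|\cB|=(1+o(1))L^d/(R\ell)^d$, this gives
\begin{equation}\label{eq:main}
\limsup\frac{f(\rho,T)-e(\rho)}{T\ell^{-d}}\leq I(\alpha_0).
\end{equation}
If Theorem~\ref{thm:dilute} failed, there would be a sequence in (D) violating \eqref{eq:main}. In (F) and (H) we have $T\ell/c\to1$. Theorem~\ref{thm:general}(b) follows in the same way, and so does part (a) for the densities allowed in (F), with $c_0=\kappa_d(8C_0)^{-d/2}$.

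Any other density lies in a maximal interval $[\rho_-,\rho_+]$ on which $e$ is affine. By Lemma~\ref{lem:pairs}, $0<\rho_-<\rho_+<\infty$, and both endpoints are allowed in (F). On this interval $e-f$ is concave. Also $e(x)/x=A_1-A_2/x$ with $A_2\geq0$, because $e$ is convex and $e(0)=0$. Hence $e(x)/x$ is positive and concave, and $(x/e(x))^{d/2}$ is convex. The bound at the endpoints therefore implies the bound in between.
\end{proof}

\section{Preliminaries}
The ground state $\Psi$ is unique, strictly positive, and invariant under the isometries of the torus. We write $\langle\cdot\rangle$ for the expectation with respect to $\Psi^2\dd X$. The ground state representation reads
\begin{equation}\label{eq:gsr}
\langle\psi,K\psi\rangle=\int|\nabla(\psi/\Psi)|^2\,\Psi^2 .
\end{equation}
The one-particle density of $\Psi$ is the constant $\rho$, and its two-particle density has the form $\rho_2(x-y)$. We split $e_L=e_{\rm kin}+e_{\rm pot}$ into kinetic and potential energy. The number of particles in a set $Q$ is $n_Q$.

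\subsection{Close pairs}
Let $R_1=4\sqrt d\,R_0$, and
\[
m_2=\int_{|r|\leq2R_0}\rho_2(r)\dd r,\qquad
e_{\rm near}=L^{-d}\sum_i\int\1\big\{\min_{j\neq i}|x_i-x_j|\leq R_1\big\}|\nabla_i\Psi|^2 .
\]

\begin{lemma}\label{lem:pairs}
We have $m_2\leq C(e_{\rm near}+e_{\rm pot})\leq Ce_L$, where $C$ depends only on $v$ and $d$. For a cube $Q$ of side $s$, $\langle n_Q(n_Q-1)\rangle\leq C_se_L$. Moreover, $0<e(\rho)\leq\frac12\hat v(0)\rho^2$, and $e(\rho)/\rho\to\infty$ as $\rho\to\infty$.
\end{lemma}

\begin{proof}
The lowest Neumann energy of $n\geq2$ particles in $Q$ is at least that of two particles, which is positive. Since $v(0)>0$, the pigeonhole principle also bounds it below by $c_1n^2-c_2n$ with $c_1>0$. Hence it is at least $c_sn(n-1)$ with $c_s>0$.

We apply this to $\Psi$ on the event $n_Q\geq2$, with the particles outside $Q$ held fixed. By translation invariance, $c_s\langle n_Q(n_Q-1)\rangle\leq s^de_L$. For $s=4R_0$ we may replace $e_L$ by $e_{\rm near}+e_{\rm pot}$, and then $\langle n_Q(n_Q-1)\rangle\geq(2R_0)^dm_2$.

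The upper bound on $e$ comes from the constant trial function. The lower bounds follow from $\langle n_Q(n_Q-1)\rangle\geq\rho s^d(\rho s^d-1)$.
\end{proof}

\subsection{Deformations}
Let $w$ be smooth with $\|\nabla w\|_\infty\leq\frac12$. Put $G=(1+\nabla w)^{-1}(1+\nabla w)^{-\mathsf T}$ and $j=\log\det(1+\nabla w)$. For real $\psi$, a change of variables and an integration by parts give
\begin{equation}\label{eq:kinetic}
\|\nabla D_w\psi\|^2=\sum_i\int\Big(\nabla_i\psi\cdot G(x_i)\nabla_i\psi+Y(x_i)\psi^2\Big),\qquad
Y=\tfrac14\nabla j\cdot G\nabla j+\tfrac12\dv(G\nabla j).
\end{equation}

\begin{lemma}\label{lem:onebody}
There is $C_0$, depending only on $v$ and $d$, such that
\[
\langle D_w\Psi,KD_w\Psi\rangle\leq C_0\int\big(e_L|\nabla w|^2+\rho|\nabla^2w|^2\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:kinetic} and the symmetries of $\Psi$, the left side equals
\begin{equation}\label{eq:onebody}
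\frac{e_{\rm kin}}{d}\int(\tr G-d)+\frac\rho4\int\nabla j\cdot G\nabla j
+\frac12\iint\big[v(r+w(x)-w(x-r))-v(r)\big]\rho_2(r)\dd r\dd x .
\end{equation}
In the last integral only $|r|\leq2R_0$ contributes. The terms linear in $w$ vanish after integration over $x$. The claim follows from Taylor's formula, the inequality $\int|w(x)-w(x-r)|^2\dd x\leq|r|^2\int|\nabla w|^2$, and Lemma~\ref{lem:pairs}.
\end{proof}

The next lemma converts energy bounds into norm bounds without using a spectral gap.

\begin{lemma}\label{lem:overlap}
Let $\Phi_t$ be the flow of a smooth time dependent vector field $Z_t$ on $\Lambda^N$, with $\Phi_0={\rm id}$, and let $\Psi_t=D_{\Phi_t}\Psi$. Then
\begin{equation}\label{eq:overlap}
\|\Psi_1-\Psi\|^2\leq\int_0^1\langle|Z_t|^2\rangle^{1/2}\langle\Psi_t,K\Psi_t\rangle^{1/2}\dd t .
\end{equation}
In particular, let $w$ be supported in one block, with $\|\nabla^jw\|_\infty\leq A\sigma\ell^{1-j}$ for $j\leq2$ and $A\sigma\leq\frac12$. Then
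\begin{equation}\label{eq:overlap2}
\|(D_w-1)\Psi\|^2\leq CA^2 .
\end{equation}
\end{lemma}

\begin{proof}
From $\partial_t\Psi_t=-Z_t\cdot\nabla\Psi_t-\frac12(\dv Z_t)\Psi_t$ we obtain
\[
\partial_t\|\Psi_t-\Psi\|^2=-2\partial_t\langle\Psi,\Psi_t\rangle=\int\Psi^2\,Z_t\cdot\nabla(\Psi_t/\Psi).
\]
Now \eqref{eq:overlap} follows from the Cauchy--Schwarz inequality and \eqref{eq:gsr}. For $\Phi_t=\phi_{tw}$ we have $\langle|Z_t|^2\rangle\leq C\rho\int|w|^2\leq CA^2/T$. Lemma~\ref{lem:onebody} and \eqref{eq:scales} give $\langle\Psi_t,K\Psi_t\rangle\leq CA^2T$.
\end{proof}

\subsection{Phonon modes}
\begin{proof}[Proof of Lemma~\ref{lem:modes}]
Let $R=R'+2\sqrt{R'}$. Choose $\chi\in C_c^\infty((0,R)^d)$ with $\sum_{n\in\mathbb Z^d}\chi(x+R'n)^2=1$, and with derivatives of orders one to three of size $O(R^{-1/2})$. Fix $0<p_0<p_1$. Consider the functions $\chi\psi$, where $\psi$ is a real $R'$-periodic trigonometric polynomial with frequencies in $\{p_0\leq|p|\leq p_1\}$.

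We have $\|\chi\partial^\gamma\psi\|=\|\partial^\gamma\psi\|_{L^2([0,R']^d)}$ for every multi-index $\gamma$. Hence the two quadratic forms in the lemma, evaluated at $\chi\psi$, agree with the periodic forms at $\psi$ up to factors $1+O(R^{-1/2})$. Diagonalize them simultaneously. By the min-max principle,
\[
\omega_k^2\leq(1+O(R^{-1/2}))\big(\alpha_0p_k^2+(1-\alpha_0)p_k^4\big),
\]
where $p_k$ runs through the allowed frequencies in order of increasing length. The claim follows by letting $R\to\infty$, and then $p_0\to0$ and $p_1\to\infty$.
\end{proof}

\subsection{A priori bounds on the ground state}\label{sec:apriori}
In regime (D) we need three further lengths. Put $\lambda=\max\{\delta^{1/20},(\rho\ell^2)^{-1/4}\}$, so that $\lambda\to0$. Choose
\[
\ell_1=(1+o(1))\lambda^{-1}\rho^{-1/2},\qquad h=(1+o(1))\lambda^2\ell_1,\qquad b=\lambda h,
\]
with $L/\ell_1$ and $\ell_1/h$ integers. Then $R_1\ll b\ll h\ll\ell_1\ll\ell$. We tile $\Lambda$ by \emph{boxes} of side $\ell_1$, and each box by \emph{cells} of side $h$. For a cell $Q$ let $Q_k=\{x\in Q\mid{\rm dist}(x,\partial Q)\geq kb\}$.

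For two particles $i<j$ write $r=x_i-x_j$ and $\bar x=(x_i+x_j)/2$. Then $|\nabla_i\psi|^2+|\nabla_j\psi|^2=2|\nabla_r\psi|^2+\frac12|\nabla_{\bar x}\psi|^2$. We call the pair \emph{isolated in $Q$} if $\bar x\in Q_8$, $|r|<b$, and no other particle lies in $Q$. Define
\[
\cT_Q(\psi)=\sum_{i<j}\int\1\{(i,j)\text{ isolated in }Q,\ |r|>R_1\}\,2|\nabla_r\psi|^2,\qquad \cT=\sum_Q\cT_Q .
\]

\begin{proposition}\label{prop:apriori}
In all three regimes, for every $\chi\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:LLN}
\Big\langle\Big|\frac1{\rho\ell^d}\sum_i\chi(x_i/\ell)-\int\chi\Big|\Big\rangle\to0 .
\end{equation}
In regime (D),
\begin{equation}\label{eq:aprioriD}
E-\cT(\Psi)=o(\rho^2\delta L^2),\qquad m_2=o(\rho^2\delta).
\end{equation}
In regime (H), $e_{\rm kin}=O(\rho)$, and $\rho^{-2}\int\chi\rho_2\to\int\chi$ for every $\chi\in C_c(\R^d)$.
\end{proposition}

The proof is given in Section~\ref{sec:proofapriori}.

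\section{Proof of Lemma~\ref{lem:energy}}
\subsection{Removing the shear}\label{sec:corrector}
This subsection concerns regime (D). By \eqref{eq:aprioriD}, almost all of the energy is relative kinetic energy of isolated pairs. Under a dilation this energy scales like the density, as it should (compare \cite{PR}). A shear would raise it as well. We construct $\Theta_u$ so that $\Phi_u$ acts on isolated pairs as a dilation, to first order.

Let $u$ be admissible and let $Q$ be a cell. Let $S$ be the symmetric matrix $\nabla u$ at the center of $Q$, and let $S_0$ be its traceless part. The field $r\mapsto-S_0r$ has a quadratic stream function. Multiplying that function by a radial cutoff, we obtain an odd divergence free field $\zeta$, linear in $S_0$, with
\[
\zeta(r)=-S_0r\ \text{ for }|r|\leq2b,\qquad\zeta(r)=0\ \text{ for }|r|\geq3b,\qquad\|\nabla^k\zeta\|_\infty\leq C_k\sigma b^{1-k}.
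\]
We choose three smooth cutoff functions with values in $[0,1]$:
\begin{itemize}
\item $\chi_1\in C_c^\infty(Q)$, equal to $1$ on $Q_1$, with $|\nabla\chi_1|^2\leq C\chi_1/b^2$;
\item $\chi_2$, supported in $Q_6$ and equal to $1$ on $Q_7$, with $|\nabla\chi_2|\leq C/b$;
\item $\vartheta$ on $\R$, with $\vartheta(s)=1$ for $s\leq2$ and $\vartheta(s)=0$ for $s\geq5/2$.
\end{itemize}
Define
\[
Z_Q=\sum_{i<j}\tau_{ij}\,\zeta(x_i-x_j)\cdot\tfrac12(\nabla_i-\nabla_j),\qquad
\tau_{ij}=\chi_2\Big(\frac{x_i+x_j}2\Big)\,\vartheta\Big(\sum_k\chi_1(x_k)\Big).
\]
This vector field is smooth and invariant under permutations. If the term $(i,j)$ is nonzero, then $x_i,x_j\in Q_4$ and all other particles lie outside $Q_1$. So at most one term is nonzero at each configuration. On its support $\tau_{ij}$ does not depend on $r$, and therefore $\dv Z_Q=0$.

The flow of $Z_Q$ changes only the relative coordinate of the active pair, by $r\mapsto\mathsf R(t\tau_{ij},r)$, where $\mathsf R$ is the flow of $\zeta$. No particle leaves its cell, so the flows of different cells commute. We let $\Theta_u$ be the time one map of $Z=\sum_QZ_Q$. Then $\Theta_{tu}$ is the time $t$ map.

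On the support of $\tau_{ij}$ we have $\sum_k|\nabla\chi_1(x_k)|^2\leq C/b^2$. Thus $|\nabla\tau_{ij}|\leq C/b$ as a vector in $\R^{2N}$, regardless of the number of particles in $Q$. The explicit form of the flow now gives, for $|t|\leq1$ and $k=1,2,3$,
\begin{equation}\label{eq:Theta}
|\partial_t^k(\Theta_{tu}X)_i|\leq C\sigma^kb,\qquad\|\partial_t^k\,\partial\Theta_{tu}\|\leq C\sigma^k ,
\end{equation}
where the second norm is the operator norm. Since $h\ll\ell$, every cell that meets the support of $u$ lies inside a block. Hence $\Theta_u$ is a product of maps, each of which involves only the particles in one block.

\subsection{The elastic energy}
\begin{lemma}\label{lem:elastic}
In all three regimes, uniformly over admissible $u$,
\begin{equation}\label{eq:elastic}
\frac12\sum_\pm\langle D_{\Phi_{\pm u}}\Psi,KD_{\Phi_{\pm u}}\Psi\rangle\leq\frac\rho4\int\big(c^2(\dv u)^2+|\nabla\dv u|^2\big)+o(T)|\cB| .
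\end{equation}
If $u$ is supported in a single block, then also $\|(D_{\Theta_u}-1)\Psi\|\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:scales}, errors of size $o(\rho c^2\sigma^2\ell^d)$ or $o(\rho\sigma^2\ell^{d-2})$ per block are $o(T)$ per block. In (F) and (H) we have $\rho\int|\nabla^2u|^2=o(T)|\cB|$, because $\alpha_0=1$.

\emph{Regime (F).} The bound follows from Lemma~\ref{lem:onebody} and $C_0e_L\leq\rho c^2/4$.

\emph{Regime (H).} We use \eqref{eq:onebody}. Its first two terms are $o(T)|\cB|$, since $e_{\rm kin}=O(\rho)=o(\rho c^2)$. In the third we expand to second order. We use the uniform continuity of $\nabla^2v$, the bound $m_2\leq C\rho^2$, and $u(x)-u(x-r)=\nabla u(x)r+O(\sigma/\ell)$. By Proposition~\ref{prop:apriori} we may replace $\rho_2$ by $\rho^2$. With $S=\nabla u(x)$, the result is, up to $o(T)|\cB|$,
\[
\frac{\rho^2}4\iint Sr\cdot\nabla^2v(r)Sr\dd r\dd x=\frac{\rho^2\hat v(0)}4\int\big((\tr S)^2+\tr S^2\big)\dd x=\frac{\rho c^2}4\int(\dv u)^2 .
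\]

\emph{Regime (D), potential energy.} Let $r_t$ be the relative position of a pair in the configuration $\Phi_{tu}X$, for $|t|\leq1$. If $\Theta_{tu}$ moves a particle, then all particles except its partner are at distance at least $3b$ from it. Together with $|\zeta(r)|\leq C\sigma|r|$, this shows that pairs with $|r_0|>2R_0$ stay outside the range of $v$.

If $|r_0|\leq2R_0$, then either $\Theta_{tu}$ moves neither particle, or it maps $r_0$ to $e^{-t\tau_{ij}S_0}r_0$ and fixes $\bar x$. In both cases $|\dot r_t|\leq C\sigma$ and $|\ddot r_t|\leq C\sigma^2$. Thus $|\partial_t^2v(r_t)|\leq C\sigma^2$. Averaged over the two signs, the change of the potential energy is at most $C\sigma^2m_2\ell^2|\cB|$. By \eqref{eq:aprioriD} this is $o(T)|\cB|$.

\emph{Regime (D), kinetic energy.} We apply \eqref{eq:kinetic} with $w=tu$ and $\psi=\Psi\circ\Theta_{tu}^{-1}$. Since $\|\nabla Y\|_\infty\leq C\sigma\ell^{-3}$, the bound \eqref{eq:Theta} shows that for $t=\pm1$ the term containing $Y$ equals
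\[
\rho\int Y+O(\rho\sigma^2b/\ell)|\cB|=\frac\rho4\int|\nabla\dv u|^2+o(T)|\cB| .
\]
The other term is $\int\nabla\Psi\cdot\mathsf G_t\nabla\Psi$, where $\mathsf G_t=\mathsf M_t^{-1}\mathsf M_t^{-\mathsf T}$ and $\mathsf M_t=\partial\Phi_{tu}$.

If the particles are grouped by cells, $\mathsf M_t$ is block diagonal. Its part belonging to $Q$ is
\[
{\rm diag}\big(1+t\nabla u((\Theta_{tu}X)_i)\big)\,\partial\Theta_{tu}.
\]
Let $\mathsf M^0_t$ and $\mathsf G^0_t$ be the matrices obtained by replacing $\nabla u$ with the constant matrix $S$. By \eqref{eq:Theta}, $\|\partial_t^k\mathsf M_t\|\leq C\sigma^k$ for $1\leq k\leq3$. Also $\|\partial_t^k(\mathsf M_t-\mathsf M_t^0)\|\leq C\sigma^kh/\ell$ for $k=1,2$. Therefore, in operator norm,
\begin{equation}\label{eq:G2}
\tfrac12(\mathsf G_1+\mathsf G_{-1})-1=\mathsf G^{(2)}+o(\sigma^2),\qquad
\mathsf G^{(2)}:=\tfrac12\partial_t^2\mathsf G^0_t\big|_{t=0}=O(\sigma^2).
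\end{equation}

Suppose that $Q$ contains an isolated pair. Then $\tau_{ij}=1$ and $\nabla\tau_{ij}=0$. So $\mathsf M_t^0$ acts as $1+tS$ on $\bar x$ and as $(1+tS)e^{-tS_0}$ on $r$, without mixing the two. Since $2(S-S_0)=(\tr S)1$,
\[
(1+tS)^{-2}e^{2tS_0}=1-t\tr S+t^2\big(S^2+\tfrac12(\tr S)^2\big)+O(t^3).
\]
Hence $\mathsf G^{(2)}$ acts on $\nabla_r\Psi$ as $S^2+\frac12(\tr S)^2$.

Integrate $2\nabla_r\Psi\otimes\nabla_r\Psi$ over the configurations counted in $\cT_Q$. By the symmetries of the square, the result is $\frac12\cT_Q(\Psi)$ times the identity. Also $\cT_Q(\Psi)\leq e_Lh^2$. The rest of the kinetic energy of the particles in $Q$ is $o(\rho^2\delta h^2)$, by \eqref{eq:aprioriD} and translation invariance. For this rest we use only \eqref{eq:G2}. Summing over the cells gives
\begin{align*}
\int\nabla\Psi\cdot\big(\tfrac12(\mathsf G_1+\mathsf G_{-1})-1\big)\nabla\Psi
&\leq\frac{e_L}2\sum_Qh^2\big(\tr S^2+(\tr S)^2\big)+o(T)|\cB|\\
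&=e_L\int(\dv u)^2+o(T)|\cB| .
\end{align*}
As $e_L\leq(1+o(1))2\pi\rho^2\delta=(1+o(1))\rho c^2/4$, this proves \eqref{eq:elastic}.

\emph{The last assertion} concerns only (D). Let $u$ be supported in one block, and repeat the second order estimates above with $\phi_{tu}$ omitted. For $|t|\leq1$ they give
\[
\sum_\pm\langle D_{\Theta_{\pm tu}}\Psi,KD_{\Theta_{\pm tu}}\Psi\rangle\leq C\sigma^2e_L\ell^2\leq CT .
\]
Both terms on the left are nonnegative. Since $\langle|Z|^2\rangle\leq C\sigma^2b^2\rho\ell^2$, Lemma~\ref{lem:overlap} yields $\|(D_{\Theta_u}-1)\Psi\|^2\leq Cb/\ell\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Write $\Phi=\Phi_u$. The function $D_\Phi(G_m\Psi)=(G_m\circ\Phi^{-1})D_\Phi\Psi$ is real, and $\int G_m^2\dd m=1$. The IMS formula therefore gives
\[
\bE\langle\Psi_{m,\xi},K\Psi_{m,\xi}\rangle=\langle D_\Phi\Psi,KD_\Phi\Psi\rangle
+\Big\langle\sum_i|\nabla\theta((\Phi X)_i)|^2\Big\rangle
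+\int\big\langle|(\partial\Phi)^{-\mathsf T}\nabla G_m|^2\big\rangle\dd m .
\]
The map $\Phi$ moves each particle by $O(\sigma\ell)$ within its block. So the second term is $\rho\int|\nabla\theta|^2+o(T)|\cB|$.

For the third term we use $\|(\partial\Phi)^{-1}\|\leq2$ and $\int|\nabla G_m|^2\dd m=(2\mu)^{-2}\sum_{B,k}|\nabla q_{B,k}|^2$. By \eqref{eq:normalization} it is at most $|\cB|T\sum_k\omega_k/(2\mu^2)$.

We now average over $\xi$. Since $\sfp$ is symmetric, the first term may be replaced by the left side of \eqref{eq:elastic}. Lemma~\ref{lem:elastic} and \eqref{eq:normalization} complete the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:entropy}}
We regard $L^2_s(\Lambda^N)$ as a subspace of the Fock space $\bigotimes_{B}\cF(B)\otimes\cF(\Lambda\setminus\bigcup B)$. For $\xi=(y,z)$ and $u=\sum_kz_ku_{B,k}$, define unitaries on $\cF(B)$ by
\[
U_B(\xi)=e^{iy\cdot(q_B-m_B)-\frac i2y\cdot z}D_u,\qquad\tilde U_B(\xi)=U_B(\xi)D_{\Theta_u}.
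\]
On each bounded set of $\xi$ they are well defined far enough along the sequence. Where they are not, we set them equal to $1$. Up to a phase, $\Psi_{m,\xi}=\prod_B\tilde U_B(\xi_B)\Psi_m$.

These operators imitate the Weyl operators $W(y,z)=e^{i(y\cdot\mathsf q-z\cdot\mathsf k)}$ on $L^2(\R^M)$, where $\mathsf q$ and $\mathsf k$ are position and momentum. For $\eta=(y',z')$ the latter satisfy
\begin{equation}\label{eq:Weyl}
W(\eta)W(\xi)=e^{i\beta(\eta,\xi)}W(\eta+\xi),\qquad\beta(\eta,\xi)=\tfrac12(y'\cdot z-y\cdot z').
\end{equation}
We denote the number operator on $L^2(\R^M)$ by $\cN$ and its ground state by $|0\rangle$. All estimates below are uniform in $B$, and we drop this index where possible.

\subsection{Approximate Weyl relations}
\begin{lemma}\label{lem:Weyl}
There is a constant $C_\mu$ such that for all fixed $\xi,\eta\in\R^{2M}$,
\begin{gather}
\bE\big\|U(\eta)\tilde U(\xi)\Psi_m-e^{i\beta(\eta,\xi)}U(\eta+\xi)\Psi_m\big\|^2\to0,\label{eq:W1}\\
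\limsup\bE\big\|(\tilde U(\xi)-1)\Psi_m\big\|^2\leq C_\mu|\xi|^2 .\label{eq:W2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Phi$ be a diffeomorphism that moves only the particles in $B$ and keeps them in $B$. Suppose that $(\Phi X)_i-x_i=\sum_kz_ku_{B,k}(x_i)+o(\sigma\ell)$ uniformly. By Taylor's formula,
\[
q_l\circ\Phi-q_l=\sum_i\sum_kz_k\,u_{B,k}(x_i)\cdot\nabla\theta_{B,l}(x_i)+o(1)\frac{n_B}{\rho\ell^d}.
\]
Hence \eqref{eq:LLN} and \eqref{eq:normalization} give
\begin{equation}\label{eq:shift}
\big\langle|q\circ\Phi-q-z|\big\rangle\to0 .
\end{equation}
Next we write
\[
(D_\Phi-1)G_m\Psi=G_m(D_\Phi-1)\Psi+(G_m\circ\Phi^{-1}-G_m)D_\Phi\Psi
\]
and compute the Gaussian integral over $m$. This gives
\begin{equation}\label{eq:transfer}
\bE\|(D_\Phi-1)\Psi_m\|^2\leq2\|(D_\Phi-1)\Psi\|^2+2\Big\langle\min\Big\{2,\frac{|q\circ\Phi-q|^2}{4\mu^2}\Big\}\Big\rangle .
\end{equation}
Take $\Phi=\Theta_u$. Then \eqref{eq:shift} holds with $z=0$, and Lemma~\ref{lem:elastic} shows that the right side of \eqref{eq:transfer} tends to zero. So it suffices to prove the lemma with $U$ in place of $\tilde U$.

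Let $u$ and $u'$ be the fields belonging to $\xi$ and $\eta$. Commuting $D_{u'}$ through the phase factor of $U(\xi)$, we bound the norm in \eqref{eq:W1} by
\[
\big\|\big(e^{iy\cdot(q\circ\phi_u-q\circ\phi_{u'}\circ\phi_u+z')}-1\big)\Psi_m\big\|+\big\|(D_{u'}D_u-D_{u+u'})\Psi_m\big\| .
\]
The mean square of the first term is an expectation with respect to $\Psi^2$. It tends to zero by \eqref{eq:shift}, applied to $\phi_u$ and to $\phi_{u'}\circ\phi_u$.

The second term equals $\|(D_w-1)\Psi_m\|$, where $\phi_w=\phi_{u+u'}^{-1}\circ\phi_{u'}\circ\phi_u$. Here $\|\nabla^jw\|_\infty\leq C\sigma^2\ell^{1-j}$ for $j\leq2$. Its mean square tends to zero by \eqref{eq:transfer}, by \eqref{eq:overlap2} with $A=C\sigma$, and by \eqref{eq:shift} with $z=0$.

For \eqref{eq:W2} we may assume $|\xi|\leq1$. We have
\[
\|(U(\xi)-1)\Psi_m\|\leq\|y\cdot(q-m)\Psi_m\|+\tfrac12|y\cdot z|+\|(D_u-1)\Psi_m\| .
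\]
The first term has mean square $\mu^2|y|^2$. For the last one we use \eqref{eq:transfer}, \eqref{eq:shift}, and \eqref{eq:overlap2} with $A=C|z|$.
\end{proof}

\subsection{Stability of the minimum output entropy}
We use two known results.

\smallskip
\noindent\emph{Minimum output entropy} \cite{GHG}. Let $\xi=(y,z)\in\R^{2n}$ have independent centered Gaussian components, with $y_j$ and $z_j$ both of variance $\nu_j$. Let $\gamma$ be its law. Then every state $\Gamma$ on $L^2(\R^n)$ with $\Tr(\cN\Gamma)<\infty$ satisfies
\begin{equation}\label{eq:GHG}
S\Big(\int W(\xi)\Gamma W(\xi)^*\dd\gamma\Big)\geq\sum_{j=1}^ng(\nu_j).
\end{equation}

\noindent\emph{Continuity of the conditional entropy} \cite{AF,Winter}. For states on $\mathfrak h_1\otimes\mathfrak h_2$, the quantity $S(\Gamma)-S(\Tr_1\Gamma)$ is uniformly continuous in trace norm in each of two situations. The first is $\dim\mathfrak h_1<\infty$, where the modulus of continuity depends only on $\dim\mathfrak h_1$. The second is $\mathfrak h_1=L^2(\R^M)$ with the constraint $\Tr(\cN\Gamma)\leq E_*$, where the modulus depends only on $M$ and $E_*$.

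\smallskip
The averaging in Step 1 below is adapted from the stability theorem for approximate representations of Gowers and Hatami \cite{GH}. The replacement of one block at a time in Steps 4 and 5 follows Leung and Smith \cite{LS}.

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
\emph{Step 1. Exact Weyl operators.} Let $k_s$ be the $L^2$-normalized indicator function of the ball of radius $s$ in $\R^{2M}$. Define an isometry $V:\cF(B)\to L^2(\R^{2M};\cF(B))$, and unitaries $W(\xi)$ on its target space, by
\[
(V\psi)(\eta)=k_s(\eta)U(\eta)\psi,\qquad(W(\xi)\Xi)(\eta)=e^{i\beta(\eta,\xi)}\Xi(\eta+\xi).
\]
These $W(\xi)$ satisfy \eqref{eq:Weyl} exactly. By the Stone--von Neumann theorem, the target space is $L^2(\R^M)\otimes\mathfrak k$, with the usual Weyl operators acting on the first factor. We call this factor the oscillator of $B$.

The norm $\|V\tilde U(\xi)\Psi_m-W(\xi)V\Psi_m\|$ is at most
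\[
\|k_s(\cdot+\xi)-k_s\|_2+\Big(\int k_s(\eta)^2\big\|U(\eta)\tilde U(\xi)\Psi_m-e^{i\beta(\eta,\xi)}U(\eta+\xi)\Psi_m\big\|^2\dd\eta\Big)^{1/2}.
\]
By \eqref{eq:W1} and dominated convergence, for every $\xi$,
\begin{equation}\label{eq:intertwine}
\lim_{s\to\infty}\limsup\bE\big\|V\tilde U(\xi)\Psi_m-W(\xi)V\Psi_m\big\|^2=0 .
\end{equation}

\emph{Step 2. An energy cutoff.} Let $0<\tau\leq1$, and let $\gamma_\tau$ be the centered Gaussian measure with covariance $\tau$ times the identity. By Mehler's formula,
\[
\int W(\xi)\dd\gamma_\tau=\Big(1+\frac\tau2\Big)^{-M}\Big(\frac{2-\tau}{2+\tau}\Big)^{\cN}\leq e^{-\tau\cN}\leq1-\tfrac12\min\{\tau\cN,1\}.
\]
Hence $\langle\Xi,\min\{\tau\cN,1\}\Xi\rangle\leq\int\|(W(\xi)-1)\Xi\|^2\dd\gamma_\tau$ for every vector $\Xi$. We take $\Xi=V\Psi_m$ and use \eqref{eq:W2} and \eqref{eq:intertwine}. Let $P=\1\{\cN\leq1/\tau\}$ and $C_1=2MC_\mu+1$. For each $\tau$, for $s$ large, and far enough along the sequence, we obtain
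\begin{equation}\label{eq:cutoff}
\bE\langle V\Psi_m,\cN P\,V\Psi_m\rangle\leq C_1,\qquad\bE\|(1-P)V\Psi_m\|^2\leq C_1\tau .
\end{equation}
Define an isometry from the oscillator into the oscillator tensored with an auxiliary copy by
\[
J\psi=P\psi\otimes|0\rangle+|0\rangle\otimes(1-P)\psi .
\]
Then $J^*(\cN\otimes1)J=\cN P$ and $\|J\psi-\psi\otimes|0\rangle\|\leq2\|(1-P)\psi\|$. After $J$ has acted, the oscillator is supported in the finite dimensional range of $P$.

\emph{Step 3. Choice of $\sfp$, and good blocks.} Fix a small $\vep>0$ and put $E_*=C_1/\vep$. Let $\gamma$ be the centered Gaussian measure on $\R^{2M}$ with independent components, $y_k$ and $z_k$ having variance $\nu_k$. Let $\sfp$ be the image of $\gamma$ under an odd map $\xi\mapsto\bar\xi$ with finite range, such that $\int|\xi-\bar\xi|^2\dd\gamma\leq\vep_1^2$.

The number $\vep_1$ is fixed in Step 5, and depends only on $\vep$, $E_*$, $M$ and the $\nu_k$. We take it so small that the moment bound in the lemma holds. In particular, $\sfp$ does not depend on $\tau$ or $s$.

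Introduce a register $\ell^2({\rm supp}\,\sfp)$ for each block, and two isometries on $\cF(B)$,
\[
\mathsf A^0\psi=\sum_\xi\sqrt{\sfp(\xi)}\,|\xi\rangle\otimes\big(V\tilde U(\xi)\psi\otimes|0\rangle\big),\qquad
\mathsf A^1\psi=\sum_\xi\sqrt{\sfp(\xi)}\,|\xi\rangle\otimes W(\xi)JV\psi .
\]
Let $\vep_2>0$; it is fixed in Step 4, depending only on $\vep$ and $\sfp$. For given $m$, call $B$ \emph{good} if
\[
\langle V\Psi_m,\cN P\,V\Psi_m\rangle\leq E_*\qquad\text{and}\qquad\|(\mathsf A^0-\mathsf A^1)\Psi_m\|\leq\vep_2 .
\]
Choose first $\tau$ small and then $s$ large. By \eqref{eq:intertwine}, \eqref{eq:cutoff} and Markov's inequality, every block is eventually good with probability at least $1-2\vep$.

From now on we fix $m$ and let $n$ be the number of good blocks. Averaging over unitaries does not decrease the entropy. So for a lower bound on $S(\Gamma_m)$ we may omit the unitaries $\tilde U_B$ in all other blocks.

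\emph{Step 4. From $\tilde U$ to $W$.} Apply $\mathsf A^0$ to $\Psi_m$ in every good block. The result is a pure state. Hence the joint entropy of its registers equals the entropy of the mixture that we want to bound.

Now replace $\mathsf A^0$ by $\mathsf A^1$, one block at a time. The isometries of different blocks act on different tensor factors. Each replacement therefore changes the pure state by at most $\vep_2$ in norm, and leaves the joint state of all other registers unchanged. By the finite dimensional continuity bound, the entropy of the registers changes by at most $\vep$ if $\vep_2$ is small. Thus
\begin{equation}\label{eq:step4}
S(\Gamma_m)\geq S(\Gamma^{\sfp})-n\vep .
\end{equation}
Here $\Xi=\prod_{B\text{ good}}J_BV_B\Psi_m$, and $\Gamma^\sfp$ is the mixture of the vectors $\prod_{B\text{ good}}W_B(\xi_B)\Xi$ with independent $\xi_B$ of law $\sfp$.

\emph{Step 5. From $\sfp$ to $\gamma$.} Define $\Gamma^\gamma$ in the same way, and pass from $\Gamma^\sfp$ to $\Gamma^\gamma$ one block at a time. Up to a phase, $W(\bar\xi)^*W(\xi)=W(\xi-\bar\xi)$. Moreover,
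\[
\|(W_B(\xi-\bar\xi)-1)\Xi\|\leq|\xi-\bar\xi|\sqrt{2E_*+M}.
\]
So each replacement changes the state by at most $2\vep_1\sqrt{2E_*+M}$ in trace norm. It does not change the marginal on the complement of the oscillator of $B$. Before and after the replacement, this oscillator has mean number at most $E_*+\sum_k(\nu_k+\vep)$.

All entropies involved are finite, since $\Xi$ has finite Schmidt rank between the oscillators and the rest. For $\vep_1$ small, the energy constrained continuity bound gives
\begin{equation}\label{eq:step5}
S(\Gamma^\sfp)\geq S(\Gamma^\gamma)-n\vep .
\end{equation}

\emph{Step 6. Conclusion.} Let $\sum_ia_i|\psi_i\rangle\langle\psi_i|$ be the marginal of $\Xi$ on the $nM$ oscillator modes. The sum is finite, and each $\psi_i$ has finite mean number. Purify $\Gamma^\gamma$ by the register $L^2(\gamma^{\otimes n})$. The state of this register has the same entropy as $\Gamma^\gamma$, and it depends linearly on the marginal. By concavity of the entropy and \eqref{eq:GHG},
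\[
S(\Gamma^\gamma)\geq\sum_ia_i\,S\Big(\int W(\xi)|\psi_i\rangle\langle\psi_i|W(\xi)^*\dd\gamma^{\otimes n}\Big)\geq n\sum_kg(\nu_k).
\]
We combine this with \eqref{eq:step4} and \eqref{eq:step5} and average over $m$. This gives
\[
\bE\,S(\Gamma_m)\geq(1-2\vep)|\cB|\Big(\sum_kg(\nu_k)-2\vep\Big).
\]
Since $\vep$ is arbitrary, the lemma follows.
\end{proof}

\section{Proof of Proposition~\ref{prop:apriori}}\label{sec:proofapriori}
By translation invariance and Riemann sums, \eqref{eq:LLN} follows once we find cubes $Q$ of side $o(\ell)$ with
\begin{equation}\label{eq:cube}
\big\langle\big|n_Q-\rho|Q|\big|\big\rangle=o(\rho|Q|).
\end{equation}

\subsection{The dilute regime}
We follow the method of Dyson \cite{Dyson} and Lieb and Yngvason \cite{LY}, keeping track of which part of the energy is used. The variational definition of the scattering length says that for every function $\psi$ on $[0,R_1]$,
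\[
\int_0^{R_1}\big(2|\psi'|^2+v|\psi|^2\big)r\dd r\geq\frac{2|\psi(R_1)|^2}{\log(R_1/\fa)} .
\]
Also $\int_{R_1}^s|\psi'|^2r\dd r\geq|\psi(s)-\psi(R_1)|^2/\log(s/R_1)$. For $b/2\leq s\leq b$, the Cauchy--Schwarz inequality gives
\begin{align*}
\lambda\int_0^{R_1}\big(2|\psi'|^2+v|\psi|^2\big)r\dd r+\int_{R_1}^b2|\psi'|^2r\dd r
&\geq\frac{2|\psi(s)|^2}{\lambda^{-1}\log(R_1/\fa)+\log(s/R_1)}\\
&\geq(1-o(1))\,2\delta|\psi(s)|^2 .
\end{align*}
We apply this along rays in the relative coordinate of each isolated pair, and average over $s$.

To state the result, let $\Omega$ be a box. Let $H_\Omega$ be the Neumann energy form of $n$ particles in $\Omega$, with no symmetry imposed, and let $\cT_\Omega=\sum_{Q\subset\Omega}\cT_Q$. Each particle belongs to at most one isolated pair. Hence
\begin{equation}\label{eq:Dyson}
\cT_\Omega+\lambda H_\Omega\geq\cU:=\sum_{Q\subset\Omega}\sum_{i<j}\1\{(i,j)\text{ isolated in }Q\}\,v_b(x_i-x_j).
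\end{equation}
Here $v_b$ is a multiple of the indicator function of $\{b/2<|r|<b\}$, with $\int v_b=(1-o(1))4\pi\delta$.

Let $2\leq n\leq n_*:=\lfloor\lambda^{-3}\rfloor$. The average of $\cU$ over $\Omega^n$ is
\[
\overline{\cU}=\binom n2\frac{\int v_b}{\ell_1^2}\,\frac{|Q_8|}{|Q|}\Big(1-\frac{h^2}{\ell_1^2}\Big)^{n-2}=(1-o(1))\frac{2\pi\delta}{\ell_1^2}\,n(n-1).
\]
Moreover, $\|\cU\|_\infty\leq Cn\delta\lambda^{-6}\ell_1^{-2}$. Let $\psi$ be a unit vector at distance $x$ from the space of constants. By the Poincar\'e inequality,
\[
\langle\psi,(\lambda H_\Omega+\cU)\psi\rangle\geq\frac{\lambda\pi^2}{\ell_1^2}x^2+\overline{\cU}-3\|\cU\|_\infty x\geq\overline{\cU}-\frac{Cn^2\delta^2}{\lambda^{13}\ell_1^2}.
\]
Since $\delta\lambda^{-13}\to0$, this and \eqref{eq:Dyson} give
\begin{equation}\label{eq:box}
\cT_\Omega+2\lambda H_\Omega\geq(1-o(1))\frac{2\pi\delta}{\ell_1^2}\,n(n-1)\qquad\text{for all }n\leq n_* .
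\end{equation}
For $n>n_*$ we divide the particles into groups of $n_*$ and drop the interaction between the groups. As $\cT_\Omega\leq H_\Omega$, the bound \eqref{eq:box} then gives $H_\Omega\geq C^{-1}\delta\,n\,n_*/\ell_1^2$.

We apply these inequalities to $\Psi$. Put $\bar n=\rho\ell_1^2=(1+o(1))\lambda^{-2}$ and $n'=n_\Omega\1\{n_\Omega\leq n_*\}$. The energy per box is at most $(1+o(1))2\pi\delta\bar n^2/\ell_1^2$. The bound for $n>n_*$ therefore yields
\[
\langle n_\Omega-n'\rangle\leq C\bar n^2/n_*=o(\bar n).
\]
In particular, $\langle n'\rangle=(1-o(1))\bar n$. Summing \eqref{eq:box} over the boxes, we obtain
\[
(1+o(1))2\pi\rho^2\delta L^2\geq E\geq\cT(\Psi)\geq(1-o(1))\,2\pi\rho^2\delta L^2\,\frac{\langle n'(n'-1)\rangle}{\bar n^2}-2\lambda E .
\]
Since $\langle n'^2\rangle\geq\langle n'\rangle^2$ and $\bar n\to\infty$, this proves the first part of \eqref{eq:aprioriD}. It also shows that $n'$ has variance $o(\bar n^2)$, which gives \eqref{eq:cube} for the box $\Omega$.

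Finally, the particles counted in $\cT$ have no neighbor within distance $R_1$. Thus $(e_{\rm near}+e_{\rm pot})L^2\leq E-\cT(\Psi)$. Lemma~\ref{lem:pairs} now gives the second part of \eqref{eq:aprioriD}.

\subsection{Fixed density}
Let $Q$ be a cube of side $s=\sqrt\ell$. Choose $\chi\in C_c^\infty(Q)$ with $0\leq\chi\leq1$ and $|\nabla\chi|\leq Cs^{-1/2}$, such that $\chi=1$ outside a boundary layer of width $\sqrt s$. For $A\subset\{1,\dots,N\}$ let
\[
\Psi_A=\Psi\prod_{i\in A}\chi(x_i)\prod_{i\notin A}\sqrt{1-\chi(x_i)^2}.
\]
The weights $\Psi_A(X)^2$ define a joint law of $X$ and $A$, under which $X$ has density $\Psi^2$. We have $|A|\leq n_Q$, and the mean of $n_Q-|A|$ is $\rho\int_Q(1-\chi^2)=o(s^d)$.

Let $H_A$ be the Hamiltonian of the particles in $A$. By translation invariance,
\[
\sum_A\langle\Psi_A,H_A\Psi_A\rangle\leq e_Ls^d+\rho\int|\nabla\chi|^2=(e(\rho)+o(1))s^d .
\]
The Dirichlet energy of $n$ particles in $Q$ is at least $(s+R_0)^de(n/(s+R_0)^d)$. To see this, fill space with copies of $Q$ separated by corridors of width $R_0$. So the random variable $\varrho=|A|/(s+R_0)^d$ has mean $\rho+o(1)$, and $e(\varrho)$ has mean at most $e(\rho)+o(1)$.

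Subtract from $e$ a supporting line at $\rho$. The difference is convex and nonnegative, and its mean at $\varrho$ tends to zero. By the assumption in (F), it is strictly positive on at least one side of $\rho$. Hence the mean of $(\varrho-\rho)_+$ or of $(\varrho-\rho)_-$ tends to zero. Since the mean of $\varrho-\rho$ tends to zero, both do. This proves \eqref{eq:cube}.

\subsection{High density}
Extend $\rho_2$ periodically to $\R^d$. For $p\in\frac{2\pi}{L}\mathbb Z^d$ let $\mathsf S(p)=L^{-2d}\langle|\sum_ie^{ipx_i}|^2\rangle$. If $\chi=v$, or if $\chi$ is a Schwartz function, then
\begin{equation}\label{eq:structure}
\int\chi\rho_2=\rho^2\hat\chi(0)+\sum_{p\neq0}\hat\chi(p)\mathsf S(p)+O(\rho).
\end{equation}
Take $\chi=v$ and use $e_L\leq\frac12\rho^2\hat v(0)$. This gives
\[
e_{\rm kin}+\frac12\sum_{p\neq0}\hat v(p)\mathsf S(p)\leq C\rho .
\]
Since $\hat v>0$, we obtain $e_{\rm kin}=O(\rho)$. We also see that the sum in \eqref{eq:structure} is $O(\rho)$ whenever $\hat\chi$ has compact support. For such $\chi$, therefore, $\rho^{-2}\int\chi\rho_2\to\int\chi$.

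By Lemma~\ref{lem:pairs} and the Cauchy--Schwarz inequality, $\rho^{-2}\rho_2$ has uniformly bounded integral over unit cubes. Every $\chi\in C_c(\R^d)$ can be approximated in the norm $\sum_{k\in\mathbb Z^d}\sup_{k+[0,1]^d}|\chi|$ by Schwartz functions with compactly supported Fourier transform, by convolution. So the convergence extends to $C_c(\R^d)$.

Finally, let $Q$ be a unit cube and take $\chi=\1_Q*\1_{-Q}$. Then $\langle n_Q(n_Q-1)\rangle=(1+o(1))\rho^2$. Since $\rho\to\infty$, this implies \eqref{eq:cube}.\qed

\end{document}
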